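\documentclass[11pt,fleqn]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\nik}{\mathfrak{nik}}
\newcommand{\gr}{\mathfrak{gr}}
\newcommand{\frakz}{\mathfrak{z}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
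\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rstr}{{\restriction}}
\newcommand{\ct}{{}^\frown}
\newcommand{\io}{\in\omega}
\newcommand{\seqn}[1]{\langle#1\colon n\io\rangle}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Eventually different reals]{Eventually different reals and convergence of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that after adding an eventually different real no infinite ground model Boolean algebra has the Nikodym property or the Grothendieck property. The converse holds for proper forcings which have the Laver property or keep the ground model reals non-null. In general it fails, even if Cohen reals are excluded: there is a proper $\omega^\omega$-bounding forcing which adds no eventually different real and destroys both properties. A variant of it destroys the Grothendieck property of all infinite ground model algebras and preserves the Nikodym property of the $\sigma$-complete ones. Hence the Nikodym number is consistently smaller than the Grothendieck number. This answers all five questions from the paper \emph{Convergence of measures after adding a real} by Sobota and Zdomskyy.
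\end{abstract}

\maketitle

\section{Introduction}

A Boolean algebra $\aA$ has \textit{the Nikodym property} if pointwise null sequences of measures on $\aA$ are weak* null. It has \textit{the Grothendieck property} if weak* null sequences of measures on $\aA$ are weakly null (Section \ref{sec:not} explains these terms). Every $\sigma$-complete algebra has both properties, while a non-trivial convergent sequence in the Stone space excludes both. The least sizes of infinite algebras with these properties are denoted by $\nik$ and $\gr$, respectively.

Forcing usually destroys $\sigma$-completeness, but the two properties may survive. For the side-by-side Sacks forcing this is due to Brech \cite{Bre06} (the Grothendieck property) and to Sobota and Zdomskyy \cite{SZSacks} (the Nikodym property). In \cite{SZExt} it was extended to all proper forcings which have the Laver property and keep the ground model reals non-meager. In the opposite direction, the main theorem of Sobota and Zdomskyy \cite{SZ} says that a Cohen, an unsplit, or a random real destroys both properties of every infinite ground model algebra. They also showed that a dominating real destroys the Nikodym property. They asked whether Laver, dominating, or eventually different reals are compatible with preservation of the Grothendieck property, and whether eventually different reals are compatible with preservation of the Nikodym property \cite[Questions 6.1--6.4]{SZ}. Our first theorem gives a negative answer to all four questions.

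\begin{theorem}\label{thm:main}
Let $\aA\in V$ be an infinite Boolean algebra. If a generic extension $V[G]$ contains an eventually different real over $V$, then in $V[G]$ the algebra $\aA$ lacks both the Nikodym property and the Grothendieck property.
\end{theorem}

Unsplit, random, and dominating reals all make the ground model reals meager, and so all of them yield eventually different reals. Thus Theorem \ref{thm:main} covers every case mentioned above except that of Cohen reals. The case of the Grothendieck property and dominating reals, Laver reals in particular, is new.

It is natural to conjecture that the list is now complete, that is, that a proper forcing adding neither Cohen nor eventually different reals preserves both properties of $\sigma$-complete algebras. We prove this for a large class of forcings. Consider the following condition, which says that a ground model sequence witnesses that $2^\omega\cap V$ does not have strong measure zero in $V[G]$.
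\begin{itemize}
\item[$(*)$] There is $\ell\in\omega^\omega\cap V$ such that for every sequence $\langle s_j\in2^{\ell(j)}\colon j\io\rangle$ in $V[G]$ some $z\in2^\omega\cap V$ extends only finitely many $s_j$.
\end{itemize}
It holds if $2^\omega\cap V$ is non-null in $V[G]$, and also if the forcing has the Laver property. The next result therefore extends the main theorem of \cite{SZExt} and turns it into an equivalence.

\begin{theorem}\label{thm:converse}
Let $V[G]$ be a proper forcing extension satisfying $(*)$. The following are equivalent:
\begin{enumerate}
\item $V[G]$ contains no eventually different real over $V$;
\item some infinite Boolean algebra from $V$ has the Nikodym property or the Grothendieck property in $V[G]$;
\item every $\sigma$-complete Boolean algebra from $V$ has both properties in $V[G]$.
\end{enumerate}
\end{theorem}

The conjecture itself is false. Moreover, no common criterion for the two properties can exist, because a forcing may separate them.

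\begin{theorem}\label{thm:forcing}
There are proper $\omega^\omega$-bounding forcings $\PP_\Fin$ and $\PP_\zZ$, adding no eventually different reals (and no Cohen reals), such that:
\begin{enumerate}
\item $\PP_\Fin$ adds a non-trivial convergent sequence to the Stone space of every infinite ground model Boolean algebra, and so destroys both properties;
\item $\PP_\zZ$ destroys the Grothendieck property of every infinite ground model Boolean algebra, but preserves the Nikodym property of every $\sigma$-complete one.
\end{enumerate}
\end{theorem}

The last question of \cite{SZ}, Question 6.5, is whether $\nik$ and $\gr$ can differ. They can. Below, $\frakz$ is the least weight of an infinite compact space without non-trivial convergent sequences.

\begin{theorem}\label{thm:models}
Assume the Continuum Hypothesis. Then $\PP_\zZ$ forces
\[\omega_1=\cof(\mM)=\nik<\gr=\mathfrak{c}=\omega_2,\]
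and $\PP_\Fin$ forces $\omega_1=\cof(\mM)<\frakz=\nik=\gr=\mathfrak{c}=\omega_2$.
\end{theorem}

In ZFC we obtain $\non(\mM)\le\nik,\gr$, together with an upper bound improving that of Sobota \cite{Sob19}; see Theorem \ref{thm:bounds}. We do not obtain a combinatorial criterion for either property that is valid for all proper forcings, and we do not know whether $\gr<\nik$ is consistent.

The proof of Theorem \ref{thm:main} replaces the random signs of \cite{SZ} by Rademacher functions and Bessel's inequality. Related bounds for the dimension of barrelled normed spaces, $\cov(\nN)$ from below and $\non(\mM)$ from above, are due to Brian and Stuart \cite{BS} and Sobota \cite{Sob25}. Section \ref{sec:pres} borrows the use of almost disjoint families from \cite{Bre06,SZExt} and a counting argument from \cite{SZExt}. Splitting sequences by ground model open sets is the theme of Brian and Dow \cite{BD}. The forcings of Section \ref{sec:forcing} were suggested by forcing with porosity ideals (see Zapletal \cite{Zap}), and their fusion is modelled on that of the side-by-side Sacks forcing \cite{Bau}.

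\section{Notations}\label{sec:not}

A \textit{measure} on a Boolean algebra $\aA$ is a finitely additive real-valued function $\mu$ whose variation $|\mu|$ is finite. We identify $\aA$ with the algebra of clopen subsets of its Stone space $St(\aA)$, and $\mu$ with its Radon extension. A sequence $\seqn{\mu_n}$ is \textit{pointwise null}, \textit{weak* null}, or \textit{weakly null} if it tends to $0$ on every element of $\aA$, on every continuous function, or on every Borel set, respectively. We write $\cC$ for the algebra of clopen subsets of $2^\omega$, and $[s]$ for the basic clopen set given by $s\in2^{<\omega}$. The ideals of meager, null, and strong measure zero sets are $\mM$, $\nN$, and $\SN$. The ideals of finite and of asymptotic density zero subsets of $\omega$ are $\Fin$ and $\zZ$.

We use the following known facts; see \cite[Lemma 3.1 and Corollary 4.2]{SZ}, \cite[Theorem 2.5]{Sch82}, and \cite[Section 2]{SZExt}.

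\begin{fact}\label{fact:ba}
Let $\aA$ be an infinite Boolean algebra.
\begin{enumerate}[(a)]
\item If $\cC$ does not embed into $\aA$, then $St(\aA)$ is scattered and contains a non-trivial convergent sequence. This sequence converges in every extension.
\item A pointwise null sequence of measures is weak* null if and only if it is bounded in norm.
\item If $\aA$ lacks one of the two properties, then there are a pointwise null sequence $\seqn{\mu_n}$, pairwise disjoint $A_n\in\aA$, and $\eps>0$ with $|\mu_n(A_n)|>\eps$ for all $n$.
\end{enumerate}
\end{fact}

A real $e\in\omega^\omega$ is \textit{eventually different} from $g\in\omega^\omega$ if $e(n)\neq g(n)$ for almost all $n$. It is eventually different \textit{over $V$} if this holds for all $g\in\omega^\omega\cap V$. The next fact goes back to Bartoszy\'nski; see \cite[Section 2.4]{BJ}.

\begin{fact}\label{fact:ed}
For every family of fewer than $\non(\mM)$ functions there is a real eventually different from all its members. An extension $V[G]$ contains no eventually different real over $V$ if and only if $2^\omega\cap V$ is non-meager in $V[G]$.
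\end{fact}

In the latter case $V$ meets every comeager subset of every product $\prod_kX_k$, where $\langle X_k\colon k\io\rangle\in V$ is a sequence of non-empty countable discrete spaces. In particular, each element of such a product agrees infinitely often with an element from $V$. Borel sets and continuous maps coded in $V$ are reinterpreted in $V[G]$ without a change of notation.

\section{Adding an eventually different real}

\begin{proposition}\label{prop:ed}
Suppose that $\cC$ embeds into $\aA$. There is a family $\{g_A\colon A\in\aA\}\sub\omega^\omega$ such that, in the universe and in each of its extensions, the following holds: if some real is eventually different from every $g_A$, then $\aA$ has neither of the two properties.
\end{proposition}
\begin{proof}
Regard $\cC$ as a subalgebra of $\aA$ and extend the product measure on $\cC$ to a probability measure $\lambda$ on $\aA$. For $n,k\io$ put
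\[P_n=[0^n\ct1],\qquad P_{n,k}=\{y\in P_n\colon y(n+1+k)=0\},\]
\[\sigma_{n,k}(A)=2^{n+1}\big(\lambda(A\wedge P_{n,k})-\lambda(A\wedge(P_n\sm P_{n,k}))\big).\]
The measure $\sigma_{n,k}$ has norm $1$ and is concentrated on $P_n$. For fixed $n$, the functions $\chi_{P_{n,k}}-\chi_{P_n\sm P_{n,k}}$ are orthonormal with respect to the probability measure $2^{n+1}\lambda\rstr P_n$. Bessel's inequality gives $\sum_k\sigma_{n,k}(A)^2\le1$ for every $A\in\aA$. Hence the set
\[S_A(n)=\big\{k\colon|\sigma_{n,k}(A)|>(n+1)^{-2}\big\}\]
has at most $(n+1)^4$ elements. Split $\omega$ into intervals $I_n$ of length $(n+1)^4$ and enumerate $\omega^{I_n}$ as $\{\tau_{n,k}\colon k\io\}$. Choose $g_A$ so that, for all $n$ and all $k\in S_A(n)$, it agrees with $\tau_{n,k}$ at some point of $I_n$.

Let $e$ be eventually different from every $g_A$, and define $k_n$ by $\tau_{n,k_n}=e\rstr I_n$. For each $A$ we have $k_n\notin S_A(n)$ for almost all $n$, that is, $|\sigma_{n,k_n}(A)|\le(n+1)^{-2}$. So the measures $(n+1)\sigma_{n,k_n}$ form an unbounded pointwise null sequence, and the Nikodym property fails. The sequence $\seqn{\sigma_{n,k_n}}$ is weak* null, but each of its terms takes the value $1/2$ on the open set $\bigcup_mP_{m,k_m}\sub St(\aA)$. So the Grothendieck property fails as well.
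\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply in $V$ either Fact \ref{fact:ba}(a) or Proposition \ref{prop:ed}.
\end{proof}

\section{Preserving the Nikodym and Grothendieck properties}\label{sec:pres}

Throughout this section $V[G]$ is a proper forcing extension containing no eventually different real over $V$, and $\aA\in V$ is $\sigma$-complete in $V$. We work in $V[G]$. By properness, every countable subset of $\aA$ lies in the range of a homomorphism $\theta\colon\cC\to\aA$ from $V$. Given such $\theta$ and measures $\mu_n$ on $\aA$, we write $\lambda_n$ for the variation of the Radon measure on $2^\omega$ which extends $\mu_n\circ\theta$.

\subsection{Ground model open sets}

\begin{lemma}\label{lem:reg}
Let $\seqn{\mu_n}$ be pointwise null. For every open $U\sub2^\omega$ coded in $V$ and every $\eps>0$ there is a clopen $O\sub U$ with $\lambda_n(U\sm O)\le\eps$ for all $n$.
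\end{lemma}
\begin{proof}
In $V$, write $U$ as a union of pairwise disjoint clopen sets $U_k$. Suppose that the lemma fails for $\eps$. Each $\lambda_n$ is finite, so for every $m$ there are infinitely many $n$ with $\lambda_n(\bigcup_{k\ge m}U_k)>\eps$. Thus we can find finite intervals $J_0<J_1<\ldots$, numbers $n_0<n_1<\ldots$, and clopen sets $Q_i\sub\bigcup_{k\in J_i}U_k$ with $|\mu_{n_i}(\theta Q_i)|>\eps/2$.

For $X\in\wp(\omega)\cap V$ put
\[\rho_n(X)=|\mu_n|\Big(\bigvee_{k\in X}\theta U_k\Big)-\sum_{k\in X}|\mu_n|(\theta U_k).\]
Each $\rho_n$ is finite, non-negative, finitely additive, and vanishes on finite sets. We first find $X\in V$ which contains infinitely many $J_i$ and has $\rho_n(X)=0$ for all $n$. For $t\in\prod_k2^k$ and $z\in2^\omega$ let $X(t,z)=\{k\colon t(k)=z\rstr k\}$. The pairs $(t,z)$ for which $X(t,z)$ contains infinitely many $J_i$ form a dense $G_\delta$ set. By the Kuratowski--Ulam theorem, its section at some $t\in V$ is comeager, and so contains uncountably many $z\in V$. The corresponding sets $X(t,z)$ are almost disjoint. Hence all $\rho_n$ vanish on all but countably many of them, and $X$ exists.

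Consider the product, over $k\in X$, of the countable discrete spaces of clopen subsets of $U_k$. The functions $s_n(e)=\sum_{k\in X}\mu_n(\theta e_k)$ are continuous on it. For every $m$, the open set of those $e$ with $|s_n(e)|>\eps/4$ for some $n\ge m$ is dense. Indeed, let $e_k$ be given for $k<k_0$. Take $i$ so large that $J_i\sub X\sm k_0$, $n_i\ge m$, and $|\sum_{k\in X\cap k_0}\mu_{n_i}(\theta e_k)|<\eps/4$. Put $e_k=Q_i\cap U_k$ for $k\in J_i$, and $e_k=\emptyset$ for the remaining $k$.

So some $e\in V$ lies in all these open sets. The element $E=\bigvee_{k\in X}\theta e_k$ exists in $\aA$, and $\mu_n(E)=s_n(e)$ because $\rho_n(X)=0$. Thus $\mu_n(E)\not\to0$, a contradiction.
\end{proof}

\subsection{Both properties}

Let us justify the remark following $(*)$. If $2^\omega\cap V$ is non-null, take $\ell(j)=j$. If the forcing has the Laver property, take $\ell(j)=(j+1)^2$. Then $s_j\in T_j$ for some ground model sequence of sets $T_j\sub2^{\ell(j)}$ with $|T_j|\le2^j$, and in $V$ one can build $z$ with $z\rstr\ell(j)\notin T_j$ for all $j$.

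\begin{proof}[Proof of Theorem \ref{thm:converse}]
The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is Theorem \ref{thm:main}. Assume (1) and suppose that a $\sigma$-complete $\aA\in V$ lacks one of the properties. Take $\mu_n$, $A_n$, and $\eps$ from Fact \ref{fact:ba}(c). Choose $\theta\in V$ and pairwise disjoint $O_n\in\cC$ with $\theta O_n=A_n$. Then $\lambda_n(O_n)>\eps$. Let $\nu_n$ be the restriction of $\lambda_n$ to $O_n$, normalized to a probability measure. Passing to a subsequence, assume that $\nu_n$ converges weak* to a probability measure $\nu$ on $2^\omega$.

Let $\ell$ witness $(*)$. Split $\omega$ into consecutive intervals $I_k$ of length $2^k$ and put $m_k=\max_{j\in I_k}\ell(j)$. For each $k$ choose distinct indices $n(k,s)\ge k$, $s\in2^{m_k}$. By Fact \ref{fact:ed}, there is in $V$ a sequence of families $\langle U_{k,s}\colon s\in2^{m_k}\rangle$, each consisting of pairwise disjoint clopen sets, such that for infinitely many $k$ we have $U_{k,s}=O_{n(k,s)}$ for all $s$. Call these $k$ \textit{good}.

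At most $2^k$ sequences $s$ satisfy $\nu(U_{k,s})>2^{-k}$, so they all occur in a list $\langle s_j\colon j\in I_k\rangle$. Applying $(*)$ to $\langle s_j\rstr\ell(j)\colon j\io\rangle$, we get $z\in V$ and $k_0\ge3$ with $\nu(U_{k,z\rstr m_k})\le2^{-k}$ for $k\ge k_0$. The open set $U=\bigcup_{k\ge k_0}U_{k,z\rstr m_k}$ is coded in $V$, and $\nu(U)\le1/4$. Let $O\sub U$ be any clopen set. If $k$ is good and large, and $n=n(k,z\rstr m_k)$, then $O_n\sub U$ and $\nu_n(O)<1/2$. Hence $\lambda_n(U\sm O)>\eps/2$. This contradicts Lemma \ref{lem:reg}.
\end{proof}

\subsection{The Nikodym property alone}

For $X\sub\omega$ let $d(X)=\sup_{n>0}|X\cap n|/n$. A union of sets $X_i\in\zZ$ with $\sum_id(X_i)<\infty$ belongs to $\zZ$.

\begin{proposition}\label{prop:nik}
Assume that for every $x\in2^\omega$ there are Borel sets $B_k$, $k\io$, covering $2^\omega\sm\{x\}$ and satisfying the following condition:
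\begin{itemize}
\item[$(**)$] for every $N\in\zZ\cap V$ there is a closed set $F\ni x$, coded in $V$, which is disjoint from $\bigcup_{k\in N}B_k$.
\end{itemize}
Then $\aA$ has the Nikodym property in $V[G]$.
\end{proposition}
\begin{proof}
Suppose that $\seqn{\mu_n}$ is pointwise null and unbounded. Choose $\theta\in V$ with $\sup_n\lambda_n(2^\omega)=\infty$. By compactness, there is $x\in2^\omega$ such that $\sup_n\lambda_n(O)=\infty$ for every clopen $O\ni x$. Since $\lambda_n(\{x\})\le|\mu_n(\theta O)|+\lambda_n(O\sm\{x\})$, we also have $\sup_n\lambda_n(O\sm\{x\})=\infty$. Take the sets $B_k$ for $x$. By $(**)$ and Lemma \ref{lem:reg} applied to $2^\omega\sm F$, for every $N\in\zZ\cap V$ there is a clopen $O\ni x$ with
\begin{equation}\label{eq:small}
\lambda_n\Big(O\cap\bigcup_{k\in N}B_k\Big)\le1\quad\text{for all }n.
\end{equation}
Fix $i$. Using \eqref{eq:small} for the finite set $N=\{0,\ldots,2^i-1\}$, we see that the numbers $\lambda_n([x\rstr i]\cap\bigcup_{k\ge2^i}B_k)$ are unbounded. They remain unbounded when $k$ is restricted to a suitable residue class modulo $2^i$. Thus there are $n_i$ and a finite set $X_i$ such that $d(X_i)\le2^{-i}$ and
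\[\lambda_{n_i}\Big([x\rstr i]\cap\bigcup_{k\in X_i}B_k\Big)>1.\]
By Fact \ref{fact:ed}, $V$ contains a sequence of finite sets $X_i'$ with $d(X_i')\le2^{-i}$ such that $X_i'=X_i$ for infinitely many $i$. Then $N=\bigcup_iX_i'\in\zZ\cap V$, and no clopen $O\ni x$ satisfies \eqref{eq:small}. This is a contradiction.
\end{proof}

\section{Pruning forests}\label{sec:forcing}

Fix $\iI\in\{\Fin,\zZ\}$. Put $\varphi(X)=|X|$ if $\iI=\Fin$, and $\varphi(X)=d(X)$ if $\iI=\zZ$. In both cases $\iI=\{X\colon\lim_n\varphi(X\sm n)=0\}$, and a union of sets $X_i\in\iI$ with $\sum_i\varphi(X_i)<\infty$ belongs to $\iI$.

A condition of $\PP_\iI$ will allow a few cuts in a given forest, at almost any level. One extra cut moves the leftmost branch of a generic tree without violating the condition, and this produces convergence along $\iI$. On the other hand, any set of levels from $\iI$ can be forbidden, and this will give $(**)$.

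\subsection{The forcing}

A \textit{node} is a pair $v=(\alpha,u)\in\omega_2\times2^{<\omega}$. Its \textit{level} $|v|$ is the length of $u$. The notation $v\ct i$, $v\rstr k$, $v\sub w$ refers to the second coordinate, and nodes with different first coordinates are incomparable. For a set $C$ of nodes, $C_{<n}$ is the set of its members of level less than $n$.

A \textit{forest} on $D\sub\omega_2$ is a set $Z\sub D\times2^{<\omega}$ which contains $(\alpha,\emptyset)$ for all $\alpha\in D$, is closed under initial segments, and contains $v\ct1$ whenever it contains $v$. Its restriction to $D'\sub D$ is denoted by $Z\rstr D'$. A node $v\in Z$ is a \textit{cut} of $Z$ if $v\ct0\notin Z$. The forest $Z/C$ is obtained from $Z$ by deleting all nodes $w\supseteq v\ct0$ with $v\in C$.

The \textit{leftmost branch through} $b\in Z$ is the branch which passes through $b$ and afterwards chooses $0$ whenever $Z$ allows it. The \textit{origin} of $v=(\alpha,u)\in Z$ is $o_Z(v)=(\alpha,k)$, where $k$ is least such that $v$ lies on the leftmost branch through $v\rstr k$. Equivalently, $k$ is the largest number such that $u(k-1)=1$ and $(v\rstr(k-1))\ct0\in Z$, or $k=0$ if there is none. Passing to a subforest containing $v$ can only decrease $k$.

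A \textit{condition} of $\PP=\PP_\iI$ is a quadruple $p=(Z_p,N_p,a_p,h_p)$, where:
\begin{itemize}
\item $Z_p$ is a forest on a non-empty countable set $D_p\sub\omega_2$, and in each of its trees the levels of the cuts form a set of density zero;
\item $N_p\in\iI$;
\item $a_p\colon D_p\times\omega\to\omega$ is finite-to-one and non-decreasing in the second variable;
\item $h_p\colon\omega\to\omega$ is non-decreasing and unbounded, and $h_p(n)\le\sqrt n$.
\end{itemize}
For a forest $Z\sub Z_p$ on $D_p$ let $C_p(Z)=\{v\in Z\colon v\ct0\in Z_p\sm Z\}$, so that $Z=Z_p/C_p(Z)$. Let $\fF(p)$ be the set of all such $Z$ which satisfy
\begin{gather*}
|v|\notin N_p\ \text{ and }\ |v|\ge a_p(o_Z(v))\quad\text{for all }v\in C_p(Z),\\
|C_p(Z)_{<n}|\le h_p(n)\quad\text{for all }n.
\end{gather*}
So $N_p$ lists the forbidden levels, $a_p$ is a delay, and $h_p$ is a budget for new cuts. The set $\fF(p)$ is compact and metrizable in the product topology. Since $h_p(n)\le\sqrt n$, its members satisfy the density requirement imposed on $Z_p$.

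We put $q\le p$ if $D_p\sub D_q$, $N_p\sub N_q$, $a_p\le a_q$ on $D_p\times\omega$, the forest $Z=Z_q\rstr D_p$ belongs to $\fF(p)$, and
\[h_q(n)+|C_p(Z)_{<n}|\le h_p(n)\quad\text{for all }n.\]
If $q\le p$ and $Y\in\fF(q)$, then $C_p(Y\rstr D_p)\sub C_p(Z_q\rstr D_p)\cup C_q(Y)$. Together with the monotonicity of origins and of $a_p$, this shows that $Y\rstr D_p\in\fF(p)$ and that $\le$ is transitive.

The \textit{$L$-stem} of $Z\in\fF(p)$ is $C_p(Z)_{<L}$. It determines the nodes of $Z$ of level at most $L$. These sets are called the \textit{$L$-stems of $p$}; there are finitely many of them, as $a_p$ is finite-to-one. If $C$ is an $L$-stem of $p$, then $Z_p/C\in\fF(p)$, so $C$ is also an $L'$-stem for each $L'\ge L$. An $L'$-stem $E$ \textit{extends} the $L$-stem $C$ if $E_{<L}=C$. Define
\[p[C,L]=\big(Z_p/C,\ N_p\cup L,\ \max(a_p,L),\ h\big),\]
where $h(n)=0$ for $n<L$ and $h(n)=h_p(n)-|C|$ for $n\ge L$. Then $p[C,L]\le p$, and $\fF(p[C,L])$ consists of the members of $\fF(p)$ with $L$-stem $C$. If $E$ extends $C$, then $p[E,L']\le p[C,L]$. For fixed $L$, the conditions $p[C,L]$ are predense below $p$: if $r\le p$ and $C$ is the $L$-stem of $Z_r\rstr D_p$, then $r[\emptyset,L]\le p[C,L]$.

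For all $\alpha$ and $L$, the conditions with $\alpha\in D_p$ and $a_p\ge L$ are dense. So a generic filter $G$ determines a forest $Z_G$ on $\omega_2$, which on $D_p$ agrees with $Z_p$ up to level $L$ whenever $p\in G$ and $a_p\ge L$. We have $Z_G\rstr D_p\in\fF(p)$ for every $p\in G$.

\subsection{Fusion}

Write $q\le_Lp$ if $q\le p$ and the following hold:
\begin{itemize}
\item $Z_q\rstr D_p$ and $Z_p$ agree up to level $L$;
\item $N_q\cap L=N_p\cap L$, and $h_q=h_p$ on $[0,L]$;
\item $a_q$ and $a_p$ take values below $L$ at the same pairs, and agree at these pairs.
\end{itemize}
In this case $q$ and $p$ have the same $L$-stems $C$, and $q[C,L]\le p[C,L]$.

For an $L$-stem $C$ of $p$, let $p\langle C,L\rangle\le p[C,L]$ be the condition obtained from $p[C,L]$ by using the delay
\[(\alpha,k)\mapsto\max\big(L,a_p(\alpha,\max(k,L))\big)\]
and, for $n\ge L$, the budget $h_p(n)-h_p(L)$. Cuts made below this condition can be performed in $p$ without losing any $L$-stem.

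\begin{lemma}\label{lem:amalg}
Let $r\le p\langle C,L\rangle$, $E=C_{p\langle C,L\rangle}(Z_r\rstr D_p)$, and $\eps>0$. For every sufficiently large $L'$ there is $q\le_Lp$ such that
\[Z_q\rstr D_p=Z_p/E,\quad h_q(L')=h_p(L),\quad\varphi(N_q\sm N_p)<\eps,\quad q[C,L']\le r.\]
\end{lemma}
\begin{proof}
Put $l=h_p(L)$ and call a pair $(\alpha,k)$ \textit{old} if $\alpha\in D_p$ and $a_p(\alpha,k)<L$. Let $L'>L$ be so large that $h_r(L')\ge l$, $\varphi(N_r\sm L')<\eps$, and $a_r\le L'$ on the finitely many old pairs. Define $q$ as follows:
\begin{itemize}
\item $D_q=D_r$, and $Z_q$ equals $Z_p/E$ on $D_p$ and $Z_r$ elsewhere;
\item $N_q=N_p\cup(N_r\sm L')$;
\item $a_q=a_p$ on the old pairs, and $a_q=\max(a_r,L')$ on the others;
\item $h_q=h_p$ on $[0,L]$, $h_q=l$ on $[L,L']$, and $h_q=h_r$ above $L'$.
\end{itemize}
We have $C_p(Z_p/E)=E$, and the levels of the nodes in $E$ lie outside $N_p\cup L$. Let $v\in E$ have origin $(\alpha,k)$ in $Z_p/E$. If $k>L$, then $v$ has the same origin in $Z_r=Z_q/C$, because the nodes of $C$ have levels below $L$. So $|v|\ge a_p(\alpha,k)$. If $k\le L$, then $|v|\ge a_p(\alpha,L)\ge a_p(\alpha,k)$. Finally, $h_r(n)+|E_{<n}|\le h_p(n)-l$ for $n\ge L$, whence $h_q(n)+|E_{<n}|\le h_p(n)$ for all $n$. Thus $q$ is a condition and $q\le_Lp$.

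The condition $q[C,L']$ has forest $Z_r$ and forbids all levels in $N_r$. Its delay is at least $a_r$ and its budget is at most $h_r$. So $q[C,L']\le r$.
\end{proof}

Lemma \ref{lem:amalg} only controls forests which make no new cuts between $L$ and $L'$. Since the budget is small, repeating the construction takes care of all forests.

\begin{lemma}\label{lem:rounds}
Let $\Sigma$ be a set of pairs of $L$-stems of $p$, and let $\oO\sub\PP\times\PP$ be closed under strengthening of the coordinates. Assume that whenever $p'\le_Lp$, $K\ge L$, $\delta>0$, and $(E,E')$ is a pair of $K$-stems of $p'$ extending a pair in $\Sigma$, there are $q\le_Kp'$ and $K'>K$ with
\[h_q(K')=h_{p'}(K),\quad\varphi(N_q\sm N_{p'})<\delta,\quad(q[E,K'],q[E',K'])\in\oO.\]
Then for every $\eps>0$ there are $q\le_Lp$ and $M\ge L$ such that $\varphi(N_q\sm N_p)<\eps$ and $(q[E,M],q[E',M])\in\oO$ for all pairs of $M$-stems of $q$ extending a pair in $\Sigma$.
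\end{lemma}
\begin{proof}
Let $l=h_p(L)$. We strengthen the condition and raise the level in $2l+1$ rounds, starting from $p$ and $L$. The budget at the current level is always $l$. Suppose that a round starts at level $K$. List the finitely many pairs of $K$-stems of the current condition which extend a pair in $\Sigma$. Apply the assumption to them one after another, each time with the current condition and the current level. At the $j$-th application overall use $\delta=\eps2^{-j-1}$. Let $q$ and $M$ be the final condition and level.

Let $(E,E')$ be a pair of $M$-stems of $q$ extending a pair in $\Sigma$. As $|E\cup E'|\le2l$, there is a round, running from some level $K$ to some level $K^*$, such that $E\cup E'$ has no node with level in $[K,K^*)$. The pair $(E_{<K},E'_{<K})$ was treated in this round. This gave $q_0$ and $K_0\le K^*$ with $(q_0[E_{<K},K_0],q_0[E'_{<K},K_0])\in\oO$. Since $q\le_{K_0}q_0$ and $E_{<K_0}=E_{<K}$, we have $q[E,M]\le q_0[E_{<K},K_0]$. The same holds for $E'$.
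\end{proof}

By Lemma \ref{lem:amalg}, the assumption of Lemma \ref{lem:rounds} holds for $\oO=\dD\times\PP$, where $\dD$ is dense and open. This gives the following.

\begin{corollary}\label{cor:dense}
For every dense open $\dD\sub\PP$, $p\in\PP$, $L\io$, and $\eps>0$ there are $q\le_Lp$ and $M\ge L$ such that $\varphi(N_q\sm N_p)<\eps$ and $q[C,M]\in\dD$ for all $M$-stems $C$ of $q$.\qed
\end{corollary}

\begin{lemma}\label{lem:fusion}
Let $L_0<L_1<\ldots$, and let $p_{i+1}\le_{L_i}p_i$, $h_{p_i}(L_i)\ge i$, and $\varphi(N_{p_{i+1}}\sm N_{p_i})\le2^{-i}$ for all $i$. Put $D=\bigcup_iD_{p_i}$ and assume that each pair in $D\times\omega$ satisfies $a_{p_i}(\alpha,k)<L_i$ for some $i$. Then there is $q$ with $D_q=D$ and $q\le_{L_i}p_i$ for all $i$.
\end{lemma}
\begin{proof}
All four coordinates of $p_i$ stabilize pointwise; let $q$ be the limit. Then $N_q\in\iI$ and $h_q$ is unbounded. The function $a_q$ is finite-to-one, because it takes values below $L_i$ only where $a_{p_i}$ does. The requirements in the definition of $q\le_{L_i}p_i$ are closed and hold for $p_j$, $j>i$, so they hold for $q$. In particular $Z_q\rstr D_{p_i}\in\fF(p_i)$, which gives the density requirement on $Z_q$.
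\end{proof}

We say that $q$ \textit{reads} a name $\dot w$ for an element of $\omega^\omega$ \textit{by} $f$ if $f\colon\fF(q)\to\omega^\omega$ is continuous and $q$ forces that $\dot w=f(Z_G\rstr D_q)$.

\begin{proposition}\label{prop:basic}
The forcing $\PP$ is proper, and every name for a real is read by densely many conditions. It is $\omega^\omega$-bounding and adds no eventually different real. Under the Continuum Hypothesis it has the $\omega_2$-chain condition.
\end{proposition}
\begin{proof}
Let $\frakM$ be a countable elementary submodel of a large $H(\chi)$ with $p,\PP\in\frakM$. List the dense open sets from $\frakM$ as $\dD_i$, $i\io$. Starting with $p_0=p$ and $L_0=0$, apply Corollary \ref{cor:dense} inside $\frakM$ to $\dD_i$, $p_i$, $L_i$, and $2^{-i}$. This gives $p_{i+1}$ and $M_i$. Choose $L_{i+1}>M_i$ large enough to meet the assumptions of Lemma \ref{lem:fusion}, using a bookkeeping of the pairs $(\alpha,k)$. Let $q$ be the limit. The finite set of conditions $p_{i+1}[C,M_i]$ lies in $\dD_i\cap\frakM$ and is predense below $q$. So $q$ is $\frakM$-generic. If $\dot w\in\frakM$, then for every $n$ there is $i$ such that all conditions $q[C,M_i]$ decide $\dot w\rstr n$. Thus $q$ reads $\dot w$. Compactness of $\fF(q)$ shows that $\PP$ is $\omega^\omega$-bounding.

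Let $p$ read $\dot w$ by $f$. We define levels $0=K_0<K_1<\ldots$ and a function $g\in\omega^\omega$. Given $K_j$, choose for each $K_j$-stem $C$ of $p$ a number $n_{j,C}$ not used before, and put $g(n_{j,C})=f(Z_p/C)(n_{j,C})$. Take $K_{j+1}$ so large that, for these numbers, $f(Z)(n_{j,C})$ depends only on the $K_{j+1}$-stem of $Z$. Let $g$ be $0$ at unused numbers. Obtain $q\le p$ by lowering the budget to $\min(h_p(n),\lfloor j/2\rfloor)$ for $n\in[K_j,K_{j+1})$. For each $Z\in\fF(q)$ there are infinitely many $j$ such that $C_p(Z)$ has no node with level in $[K_j,K_{j+1})$. For such $j$ and $C=C_p(Z)_{<K_j}$ we have $f(Z)(n_{j,C})=g(n_{j,C})$. So $q$ forces that $\dot w$ agrees with $g$ infinitely often.

Under the Continuum Hypothesis, the $\Delta$-system lemma shows that among $\omega_2$ conditions there are two, $p$ and $q$, with $N_p=N_q$ and $h_p=h_q$, whose forests and delays agree over $D_p\cap D_q$. Then $(Z_p\cup Z_q,N_p,a_p\cup a_q,h_p)$ extends both.
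\end{proof}

\subsection{Destroying the properties}

Fix $\alpha<\omega_2$ and a generic filter $G$. For a forest $Z$ let $x(Z)\in2^\omega$ be the leftmost branch of its $\alpha$-th tree. Put
\[x=x(Z_G),\qquad v_k=(\alpha,x\rstr k),\qquad y_k=x\big(Z_G/\{v_k\}\big).\]
If $x(k)=0$, then $y_k$ first differs from $x$ at $k$. If $x(k)=1$, then $v_k$ is a cut of $Z_G$, so the set of such $k$ has density zero.

Let $G_k=\{r\in G\colon\alpha\in D_r,\ a_r>k\}$, and for $r\in G_k$ let $r^k$ be the condition $(Z_r/\{v_k\},N_r,a_r,h_r)$. If $r'\le r$ are in $G_k$, then $(r')^k\le r^k$. So the family $\{r^k\colon r\in G_k\}$ is downward directed.

\begin{lemma}\label{lem:moves}
For every $p\in G$ with $\alpha\in D_p$ there is $N\in\iI$ such that for all $k\notin N$ we have $r^k\le p$ for some $r\in G_k$, and $(Z_G/\{v_k\})\rstr D_p\in\fF(p)$.
\end{lemma}
\begin{proof}
Halving the budget strengthens a condition. So, by genericity, there are $r_0\le p$ in $G$ and $n_0$ such that $r=r_0$ satisfies
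\[h_r(n)+|C_p(Z_r\rstr D_p)_{<n}|<h_p(n)\quad\text{for }n\ge n_0.\]
Every $r\le r_0$ inherits this inequality. Let $N=N_p\cup\max(n_0,a_p(\alpha,0))$, let $k\notin N$, and let $r\le r_0$ be in $G_k$. Passing from $Z_r$ to $Z_r/\{v_k\}$ creates at most one cut, namely $v_k$, whose origin is $(\alpha,0)$. It does not increase the origins of the other cuts. Hence $r^k\le p$. The forests $(Z_r/\{v_k\})\rstr D_p$ converge along $G$ to $(Z_G/\{v_k\})\rstr D_p$, which gives the second claim.
\end{proof}

\begin{proposition}\label{prop:destroy}
Let $\aA$ be an infinite Boolean algebra such that either
\begin{enumerate}[(a)]
\item $\aA\in V$, or
\item $V$ satisfies the Continuum Hypothesis, $\aA\in V[G]$, and $|\aA|\le\omega_1$.
\end{enumerate}
Then $\aA$ does not have the Grothendieck property in $V[G]$. If $\iI=\Fin$, then $St(\aA)$ contains a non-trivial convergent sequence.
\end{proposition}
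\begin{proof}
By Fact \ref{fact:ba}(a) we may assume that $\cC\sub\aA$. For a suitable $\alpha$ we will find ultrafilters $u$ and $u_k$ on $\aA$, whose traces on $\cC$ are given by $x$ and $y_k$, such that
\begin{equation}\label{eq:conv}
\{k\colon A\notin u_k\}\in\iI\quad\text{for every }A\in u.
\end{equation}
This suffices. If $\iI=\Fin$, the points $u_k$ with $x(k)=0$ form a non-trivial sequence converging to $u$. In both cases the measures $\mu_n=\frac1n\sum_{k<n}\delta_{u_k}-\delta_u$ are bounded and pointwise null, while $\mu_n(\{u\})\to-1$.

(a) Take any $\alpha$. In $V$, let $\mathbb B$ be the Boolean completion of $\PP$. By Sikorski's theorem, the homomorphism which sends $O\in\cC$ to the Boolean value of ``$\dot x\in O$'' extends in $V$ to a homomorphism $H\colon\aA\to\mathbb B$. In $V[G]$, let $\mathcal U$ be the ultrafilter on $\mathbb B$ generated by $G$, and let $\mathcal U_k$ be any ultrafilter on $\mathbb B$ containing $\{r^k\colon r\in G_k\}$. Put $u=H^{-1}[\mathcal U]$ and $u_k=H^{-1}[\mathcal U_k]$. If $r\in G_k$ and $a_r\ge n$, then $r^k$ forces that $\dot x\rstr n=y_k\rstr n$. So the traces on $\cC$ are as required. If $A\in u$, then $p\le H(A)$ for some $p\in G$ with $\alpha\in D_p$, and Lemma \ref{lem:moves} gives \eqref{eq:conv}.

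(b) In $V[G]$, extend the identity on $\cC$ to a homomorphism $H$ from $\aA$ into the algebra of Borel subsets of $2^\omega$. This can be done by adding one generator at a time, since the intermediate subalgebras are countable and the target is $\sigma$-complete. Let $Q\sub\omega^\omega\times2^\omega\times\omega^\omega$ be a standard closed set, coded in $V$, such that the sets $Q_c=\{y\colon\exists w\ (c,y,w)\in Q\}$ run through all analytic sets. Write $H(A)=Q_{c_A}$.

In $V$, take $\omega_1$ names for the reals $c_A$, and for each of them a maximal antichain of conditions reading it. By the chain condition, some $\alpha<\omega_2$ lies outside the domains of all these conditions. Put $u=\{A\colon x\in H(A)\}$ and $u_k=\{A\colon y_k\in H(A)\}$.

Let $A\in u$ and $(c_A,x,w)\in Q$. Some $p\in G$ with $\alpha\notin D_p$ reads the name of $c_A$, say by $f$. Take $q\le p$ in $G$, with $\alpha\in D_q$, which reads a name of $w$ by $g$ and forces that the triple belongs to $Q$. Then
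\[\big(f(Z\rstr D_p),x(Z),g(Z)\big)\in Q\quad\text{for all }Z\in\fF(q).\]
Indeed, $Q$ is closed, so otherwise some $q[C,L]$ would force the opposite. By absoluteness this holds in $V[G]$ too. By Lemma \ref{lem:moves}, for all $k$ outside a set from $\iI$ we may substitute $Z=(Z_G/\{v_k\})\rstr D_q$. As $\alpha\notin D_p$, we have $f(Z\rstr D_p)=c_A$, and so $y_k\in H(A)$.
\end{proof}

\subsection{A canonical form of new reals}

It remains to verify $(**)$. We show that, below a suitable condition, a continuous function ignores some cuts completely and detects all the others.

\begin{proposition}\label{prop:canon}
Let $p\in\PP$ and let $f\colon\fF(p)\to2^\omega$ be continuous. There are $q\le p$ with $D_q=D_p$ and a map $R\colon\fF(q)\to\fF(q)$ such that the $n$-stem of $R(Z)$ depends only on the $n$-stem of $Z$, and for all $Z,Z'\in\fF(q)$:
\begin{enumerate}[(a)]
\item $f(Z)=f(Z')$ if and only if $R(Z)=R(Z')$;
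\item if $R(Z)$ and $R(Z')$ have the same $n$-stem but different $(n+1)$-stems, then some node of $Z\cap Z'$ of level $n$ is a cut of exactly one of $Z$ and $Z'$.
\end{enumerate}
\end{proposition}
\begin{proof}
We consider only conditions below $p$ with domain $D=D_p$. Lemmas \ref{lem:amalg}, \ref{lem:rounds}, \ref{lem:fusion} and Corollary \ref{cor:dense} hold for this poset, with the same proofs.

A node $w$ is \textit{idle} in $r$ if $f(Z)=f(Z')$ whenever $Z,Z'\in\fF(r)$ differ only at proper extensions of $w$. Idleness passes to stronger conditions and to extensions of $w$. We say that $r$ \textit{kills} a node $b$ \textit{at level} $K\ge|b|$ if $a_r\ge K$ and either $b\notin Z_r$, or the node of level $K$ on the leftmost branch of $Z_r$ through $b$ is idle in $r$. We say that $r$ \textit{secures} $b$ if no extension of $r$ kills $b$ at any level; then $b\in Z_r$. Both properties pass to stronger conditions, and densely many conditions have one of them.

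\medskip
\textit{Step 1: separating two stems.} Call a pair $(C,C')$ of $L$-stems of $r$ \textit{separable} if there is a node $b$ with $|b|\le L$ such that $r[C,L]$ secures $b$, and the node of level $L$ on the leftmost branch of $Z_r/C$ through $b$ does not belong to $Z_r/C'$. We claim that in this case, for every $\eps>0$, there is $r'\le_Lr$ with $\varphi(N_{r'}\sm N_r)<\eps$ and
\begin{equation}\label{eq:sep}
f\big[\fF(r'[C,L])\big]\cap f\big[\fF(r'[C',L])\big]=\emptyset.
\end{equation}

It is enough to verify the assumption of Lemma \ref{lem:rounds} for $\Sigma=\{(C,C')\}$ and the set $\oO$ of pairs $(s,s')$ with $f[\fF(s)]\cap f[\fF(s')]=\emptyset$. So let $p'\le_Lr$, and let $(E,E')$ be a pair of $K$-stems of $p'$ extending $(C,C')$. Let $w$ be the node of level $K$ on the leftmost branch of $Z_{p'}/E$ through $b$. Then $w\notin Z_{p'}/E'$. The condition $s=p'\langle E,K\rangle$ extends $r[C,L]$, so it does not kill $b$, and $w$ is not idle in $s$. By continuity of $f$, for some $K_1$ there are $K_1$-stems $E_0$ and $E_1$ of $s$ which differ only in nodes $v\supseteq w$ and satisfy
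\[f\big(Z_{p'}/(E\cup E_0)\big)\neq f\big(Z_{p'}/(E\cup E_1)\big).\]

For $j\in\{0,1\}$, Lemma \ref{lem:amalg} applied to $s[E_j,K_1]$ gives, for all large $K'$, a condition $q_j\le_Kp'$ with forest $Z_{p'}/E_j$ and with the required budget and forbidden levels. The forest $Z_{q_j}/E'\in\fF(q_j)$ does not depend on $j$, because $w\notin Z_{p'}/E'$. So for one $j$ we have $f(Z_{q_j}/E)\neq f(Z_{q_j}/E')$. These two forests do not depend on $K'$. By continuity, $(q_j[E,K'],q_j[E',K'])\in\oO$ once $K'$ is large enough. The claim follows.

\medskip
\textit{Step 2: the fusion.} Enumerate $D\times\omega$ as $\{(\alpha_i,k_i)\colon i\io\}$ so that $(\alpha,k)$ always precedes $(\alpha,k+1)$. Starting with $p_0=p$ and $L_0=0$, we build $p_i$ and $L_i$ as in Lemma \ref{lem:fusion}, with $a_{p_i}(\alpha_j,k_j)<L_i$ exactly for $j<i$. Stage $i$ consists of the following $\le_{L_i}$-extensions, which together forbid a new set of levels of $\varphi$-value at most $2^{-i}$.
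\begin{enumerate}[(i)]
\item Using Step 1, arrange \eqref{eq:sep} for all separable pairs of $L_i$-stems of $p_i$.
\item Using Corollary \ref{cor:dense}, get a condition $r$ and a level $M_i\ge\max(L_i,k_i)$ with the following property. For every $M_i$-stem $B$ of $r$ and every node $b$ of level $k_i$ with first coordinate $\alpha_i$, the condition $r[B,M_i]$ either secures $b$ or kills it at a level not exceeding $M_i$. (Increase the level given by the corollary if necessary.)
\item Raise the delay of $(\alpha_i,k_i)$ to at least $M_i$. Choose $L_{i+1}$ greater than this delay and so large that the budget at $L_{i+1}$ is at least $i+1$. Raise the delays of all $(\alpha_j,k_j)$, $j>i$, to at least $L_{i+1}$.
\end{enumerate}
The result is $p_{i+1}$. Let $q$ be the limit of this sequence. We show that $q$ has the following property.
\begin{itemize}
\item[$(\dagger)$] Let $Z,Z'\in\fF(q)$ have the same $n$-stem $C$, and let $v$ be a node of level $n$ which is not idle in $q[C,n]$. If $v\ct0\in Z$ and $v\in C_q(Z')$, then $f(Z)\neq f(Z')$.
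\end{itemize}

Let $(\alpha_i,k_i)=o_{Z'}(v)=o_Z(v)$ and $b=v\rstr k_i$. As $v\in C_q(Z')$, we have $n\ge a_q(\alpha_i,k_i)\ge M_i$. If $p_{i+1}[C_{<M_i},M_i]$ killed $b$ at a level $K\le M_i$, then $v\rstr K$, and hence $v$, would be idle in $q[C,n]$. So this condition secures $b$. Take $j>i$ with $L_j>n$. The leftmost branch of $Z$ through $b$ passes through $v\ct0$, and $v\ct0\notin Z'$. Hence the $L_j$-stems of $Z$ and $Z'$ in $q$ form a separable pair of stems of $p_j$. Part (i) of stage $j$ gives $f(Z)\neq f(Z')$.

\medskip
\textit{Step 3: discarding idle cuts.} Given $Z\in\fF(q)$, put $Z^0=Z$. Suppose that $Z^n\in\fF(q)$ has $n$-stem $C$. Discard from $C_q(Z^n)$ all nodes $v$ for which $|v|\ge n$ and $v\rstr n$ is idle in $q[C,n]$. If $E$ is the set of the remaining nodes, put $Z^{n+1}=Z_q/E$.

Discarding all cuts $v\supseteq w$, for a single $w$, changes a forest only at proper extensions of $w$. It leaves the other cuts and their origins untouched. So $Z^{n+1}\in\fF(q)$ and its $n$-stem is $C$. Treating the idle nodes $w$ one at a time and using continuity, we get $f(Z^{n+1})=f(Z^n)$. Let $R(Z)=\lim_nZ^n$. Then $f(R(Z))=f(Z)$, and the $n$-stem of $R(Z)$ depends only on that of $Z$. Since idleness is inherited, a node $v\in C_q(Z)$ of level $n$ is discarded at some point if and only if it is idle in $q[C,n]$, where $C$ is the $n$-stem of $R(Z)$.

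Suppose now that $R(Z)$ and $R(Z')$ have the same $n$-stem $C$ and, say, $v\in C_q(R(Z'))\sm C_q(R(Z))$ has level $n$. Then $v$ is not idle in $q[C,n]$, and $v\ct0\in R(Z)$. By $(\dagger)$, $f(R(Z))\neq f(R(Z'))$. Together with $f\circ R=f$, this proves (a).

The node $v$ is a cut of $Z'$. If $v\ct0\notin Z$, then some $v'\in C_q(Z)$ satisfies $v'\ct0\sub v\ct0$. As $v\ct0\in R(Z)$, the node $v'$ was discarded, and this makes $v$ idle in $q[C,n]$, a contradiction. So $v\ct0\in Z$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forcing}]
An $\omega^\omega$-bounding forcing adds no Cohen reals. In view of Propositions \ref{prop:basic}, \ref{prop:destroy}, and \ref{prop:nik}, we only have to verify $(**)$ for $\iI=\zZ$.

Let $x\in2^\omega\cap V[G]$. By genericity, some $q\in G$ reads a name of $x$ by a function $f$ for which there is a map $R$ as in Proposition \ref{prop:canon}. Statements (a) and (b) remain true in $V[G]$ by absoluteness. Put $Y=Z_G\rstr D_q$. Let $\mathcal K_n$ be the compact set of those $Z\in\fF(q)$ for which $R(Z)$ and $R(Y)$ have the same $n$-stem but different $(n+1)$-stems, and let
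\[B_n=f[\mathcal K_n]\cup\big(2^\omega\sm f[\fF(q)]\big).\]
By (a), these Borel sets cover $2^\omega\sm\{x\}$.

Given $N\in\zZ\cap V$, take $r\le q$ in $G$ with $N\sub N_r$, and put
\[F=\{f(Z\rstr D_q)\colon Z\in\fF(r)\}.\]
This closed set is coded in $V$ and contains $x$. Suppose that $Z\in\fF(r)$ and $f(Z\rstr D_q)\in B_n$. By (a), $Z\rstr D_q\in\mathcal K_n$. By (b), some node of level $n$ belongs to both $Z$ and $Z_G\rstr D_r$ and is a cut of exactly one of them. Both forests are in $\fF(r)$, so $n\notin N_r$. Hence $F\cap B_n=\emptyset$ for all $n\in N$.
\end{proof}

\section{Cardinal characteristics of the continuum}

The first inequality below subsumes the lower bounds $\mathfrak s$ and $\cov(\nN)$ for both numbers, and the bound $\mathfrak b$ for $\nik$ (see \cite{Sob19,SZ}). The second improves the result of \cite{Sob19} that $\nik\le\kappa$ whenever $\cof([\kappa]^\omega)=\kappa\ge\cof(\nN)$.

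\begin{theorem}\label{thm:bounds}
We have $\max(\non(\mM),\cov(\mM))\le\min(\nik,\gr)$. If
\[\cof([\kappa]^\omega)=\kappa\ge\max(\non(\mM),\non(\SN)),\]
then some infinite Boolean algebra of size at most $\kappa$ has both properties, so $\max(\nik,\gr)\le\kappa$.
\end{theorem}
\begin{proof}
The bound $\non(\mM)$ follows from Proposition \ref{prop:ed} and Facts \ref{fact:ba}(a) and \ref{fact:ed}. The bound $\cov(\mM)\le\frakz\le\min(\nik,\gr)$ is known \cite{Ges}.

Let $\frakM$ be an elementary submodel of a large $H(\chi)$, of size $\kappa$, with the following properties:
\begin{itemize}
\item $\frakM\cap2^\omega$ is non-meager;
\item $\frakM$ includes a set $X\sub2^\omega$ which is not of strong measure zero, and contains a sequence $\ell$ witnessing this;
\item every countable subset of $\frakM$ is contained in a countable element of $\frakM$.
\end{itemize}
The union of a suitable $\omega_1$-chain is such a model, since $\cof([\kappa]^\omega)=\kappa$. The proofs of Lemma \ref{lem:reg} and of (1)$\Rightarrow$(3) in Theorem \ref{thm:converse} use only these properties of the pair $V\sub V[G]$, together with the existence of suprema of ground model sequences. So they apply to $\frakM$ in place of $V$ and to $\aA=\wp(\omega)\cap\frakM$.
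\end{proof}

\begin{corollary}
If $\non(\SN)\le\non(\mM)<\omega_\omega$, then $\nik=\gr=\non(\mM)$. In the Laver model, $\nik=\gr=\omega_2$.\qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:models}]
By Proposition \ref{prop:basic}, both forcings preserve cardinals and force $\mathfrak d=\non(\mM)=\omega_1$. Since $\cof(\mM)=\max(\mathfrak d,\non(\mM))$ (see \cite{BJ}), they force $\cof(\mM)=\omega_1$. There are $\omega_2$ conditions and every new real is read by one of them, so $\mathfrak c\le\omega_2$. By Proposition \ref{prop:destroy}(b), $\omega_2\le\gr\le\mathfrak c$.

In the $\PP_\zZ$-extension the algebra $\wp(\omega)\cap V$ has size $\omega_1$ and, by Theorem \ref{thm:forcing}, it has the Nikodym property. So $\nik=\omega_1$.

In the $\PP_\Fin$-extension, let $K$ be an infinite compact space of weight at most $\omega_1$. If $K$ is scattered, it contains a non-trivial convergent sequence. Otherwise some closed $K'\sub K$ maps continuously onto $2^\omega$, and $K'$ is a continuous image of $St(\aA)$ for some $\aA$ of size at most $\omega_1$. Use the copy of $\cC$ in $\aA$ given by the composite map. The proof of Proposition \ref{prop:destroy}(b) then yields a convergent sequence in $St(\aA)$ whose terms have distinct images in $2^\omega$, and hence in $K'$. Thus $\omega_2\le\frakz\le\nik\le\mathfrak c$.
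\end{proof}

\section{Open questions}

Theorems \ref{thm:forcing} and \ref{thm:models} separate the two properties in one direction only.

\begin{question}
Is $\gr<\nik$ consistent? Can a proper forcing preserve the Grothendieck property of $\wp(\omega)\cap V$ and destroy its Nikodym property?
\end{question}

By Theorem \ref{thm:bounds}, both $\nik$ and $\gr$ are at least $\max(\non(\mM),\frakz)$. In the $\PP_\zZ$-extension this inequality is strict for $\gr$.

\begin{question}
Is $\nik=\max(\non(\mM),\frakz)$ provable in ZFC?
\end{question}

\end{document}
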